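\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

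\title[A Curved Ingham Inequality in Dimension Two]{A Curved Ingham Inequality on the\\ Two-Dimensional Torus and its Minimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger waves on the two-dimensional torus,
$$
F(t,x)=\sum_{k\in\Z^2}c_ke^{2\pi i(|k|^2t+k\cdot x)},
$$
observed at a single moving point $x=p(t)$, $0\le t\le T$. We prove that, when $T>\pi$, the $L^2$-norm of $F(t,p(t))$ controls the $\ell^2$-norm of the coefficients for a dense set of smooth curves. When $T<\pi$, it does so for no smooth curve. Equivalently, the Schr\"odinger equation on $\T^2$ is exactly controllable by one moving Dirac mass, and the minimal time is $\pi$.

The Gram matrix of this problem is not a small perturbation of the identity. We bound it from below by combining lattice point estimates with a new theorem on the smallest eigenvalue of a sum of independent random matrices of high rank.

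We also show that, on the circle, a bounded real potential can destroy the curved Ingham inequality in small time. This answers a question of Haak, Jaming, Wang and Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. The solutions of $i\partial_tF=\frac1{2\pi}\Delta F$ on $\T^2$ are the dispersive trigonometric sums
\[
F_c(t,x)=\sum_{k\in\Z^2}c_k\,e(|k|^2t+k\cdot x),\qquad c\in\ell^2(\Z^2).
\]
We ask whether such a wave can be recovered in a stable way from its values at one moving point. That is, we look for a curve $p:[0,T]\to\R^2$ and a constant $\tilde C>0$ such that, for all finitely supported $c$,
\begin{equation}\label{eq:main}
\tilde C\sum_{k\in\Z^2}|c_k|^2\le\int_0^T\Bigl|\sum_{k\in\Z^2}c_k\,e\bigl(|k|^2t+k\cdot p(t)\bigr)\Bigr|^2\d t.
\end{equation}

For an affine curve $p(t)=x_0+tv$, the sum is a non-harmonic Fourier series with frequencies $|k|^2+k\cdot v$. Ingham's inequality \cite{In} requires these to be uniformly separated, and this condition is necessary. Here it always fails: the frequencies of $k$ and $-k$ differ by $2k\cdot v$, and $\inf_{k\ne0}|k\cdot v|=0$. The sensor must therefore accelerate.

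In one space dimension, affine curves were studied in \cite{JK,WW}, and accelerated ones by Haak, Jaming, Wang and Wang. For the Schr\"odinger equation their result reads as follows.

\begin{theorem}[\cite{HJWW}]\label{thm:HJWW}
Let $\alpha>1$ and let $p\in\cc^1([0,\infty))\cap\cc^2((0,\infty))$ be real valued, with
\begin{equation}\tag{$\mathrm H_\alpha$}
|p'(t)|\asymp t^{\alpha-1},\qquad |p''(t)|\gtrsim t^{\alpha-2}\qquad(t>0).
\end{equation}
If $T$ is large enough, then $\int_0^T\bigl|\sum_{n\in\Z}c_ne(n^2t+np(t))\bigr|^2\d t\asymp\sum_{n\in\Z}|c_n|^2$.
\end{theorem}

Their proof sums the absolute values of the off-diagonal entries of the Gram matrix. This cannot be done on $\T^2$. For a typical curve and $|k|\approx N$, a row of the Gram matrix has about $N$ entries of size $N^{-1/2}$. Even the sum of their squares does not tend to zero. The reason is that dimension two is critical: there are about $\pi N^2$ modes with $|k|\le N$, while a signal of duration $T$ and bandwidth $N^2$ has about $TN^2$ degrees of freedom.

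Waves on $\T^2$ have been observed from open sets \cite{Ha,Ja}, from sets of positive measure \cite{BZw,BZh}, from segments \cite{JK} and, in the case of eigenfunctions, from curved arcs \cite{BR}. In space-time, all these sets have dimension at least two. Moving point sensors have been studied for heat and wave equations, see \cite{Kh,Ca}. To our knowledge, \eqref{eq:main} was not known for any curve.

\subsection{Main results}
Our main result says that one point is enough, and that the above count gives the exact threshold.

\begin{theorem}[Curved Ingham Inequality on $\T^2$]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] If $T>\pi$, the curves for which \eqref{eq:main} holds with some $\tilde C>0$ are dense in $\cc^\infty([0,T];\R^2)$.
\item[(ii)] If $T<\pi$, then \eqref{eq:main} fails for every curve that is H\"older continuous with an exponent larger than $\frac12$.
\end{enumerate}
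\end{theorem}

In particular, the sensor in (i) may stay in an arbitrarily small disc and move arbitrarily slowly. By duality we obtain the following.

\begin{corollary}[Control by a moving point]\label{cor:control}
Let $T>\pi$. For a dense set of smooth curves $p$ the following holds. For all $u_0,u_1\in L^2(\T^2)$ there is a $g\in L^2(0,T)$ such that the solution $u\in\cc([0,T];H^{-2}(\T^2))$ of
\[
i\partial_tu=\tfrac1{2\pi}\Delta u+g(t)\,\delta_{p(t)},\qquad u(0)=u_0,
\]
satisfies $u(T)=u_1$. If $T<\pi$, no smooth curve has this property.
\end{corollary}

The curves in (i) are random. To treat frequencies of size $N$, we cut the time interval into about $(\log N)^{12}$ pieces. On each piece we change the position and the velocity of the sensor by a tiny random amount. The Gram matrix then becomes a sum of independent positive matrices. These have very large rank, and we have no good bound on their norms.

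Theorem~\ref{thm:rm} bounds such a sum from below using only second moments, with no logarithmic loss and up to the Bai--Yin threshold \cite{BY}. It builds on the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to random matrices in \cite{SV,Ya,Yo}, and on Tropp's martingale technique \cite{Tr}. Other approaches to such sums can be found in \cite{BvH,Tr2}. In place of the trace of the resolvent, we follow its compressions to many small subspaces, and we push back the eigenvalues that come close to the barrier. In our application, these subspaces come from the arithmetic of $\Z^2$.

We do not exhibit an explicit curve, and we do not treat $T=\pi$. Nor do we prove the reverse of inequality \eqref{eq:main}, which Corollary~\ref{cor:control} does not require.

\smallskip

Finally, we return to the circle. In \cite{HJWW}, Theorem~\ref{thm:HJWW} is extended to small bounded potentials. The authors ask whether the lower bound holds for all bounded potentials in arbitrarily small time. It does not.

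\begin{theorem}\label{thm:pot}
There are a real $V\in L^\infty(\T)$, a non-zero solution $u$ of $i\partial_tu=(\partial_x^2+V)u$ which is a sum of three eigenmodes, and a periodic real-analytic function $p$ with $p'(0)=0\neq p''(0)$, such that
\[
u(t,p(t))=0\qquad\text{for all }t\in\R.
\]
In particular, for some $T_0>0$, $u$ vanishes on $[0,T_0]$ along a curve that satisfies $(\mathrm H_2)$.
\end{theorem}

Section~\ref{sec:rm} contains the random matrix theorem and Section~\ref{sec:tech} some deterministic lemmas. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}. Section~\ref{sec:pot}, which can be read independently, contains the proof of Theorem~\ref{thm:pot}.

\section{A lower bound for sums of random matrices}\label{sec:rm}

Inequalities between Hermitian matrices are meant in the sense of quadratic forms. For a finite family $\ff$ of orthogonal projections, we set $\|B\|_\ff=\max_{P\in\ff}\|PBP\|$.

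\begin{theorem}\label{thm:rm}
For every $0<\theta<1$ there is a $\delta_\theta>0$ with the following property. Let $Z_1,\dots,Z_J$ be independent bounded random positive semi-definite matrices of size $D$, whose means $S_j=\E Z_j$ satisfy $\sum_jS_j=\Id$. Let $\ff$ be a finite family of orthogonal projections of rank at most $\varrho$, and let $0<\eta\le\delta_\theta$. Assume that, for every $j$,
\begin{enumerate}
\item[a)] $\|S_j\|\le\eta$;
\item[b)] $\mathbb P(\|\Pi Z_j\Pi\|>\eta)\le\eta/J$ for every orthogonal projection $\Pi$ of rank at most $\varrho$;
\item[c)] $\E[Z_jBZ_j]\le\bigl(\theta\|B\|_\ff+\eta\|B\|\bigr)S_j$ for every matrix $B\ge0$.
\end{enumerate}
Then $\sum_jZ_j\ge\delta_\theta\Id$, outside an event of probability at most $D(1+\#\ff)\exp(-\delta_\theta\eta^{-1/3})$.
\end{theorem}

Let $\E_j$ denote the conditional expectation given $Z_1,\dots,Z_j$. We need a one-sided version of the matrix Freedman inequality.

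\begin{lemma}\label{lem:freedman}
Let $Y_j\ge0$ be bounded matrices of size $D$, with $Y_j$ a function of $Z_1,\dots,Z_j$. Let $\lambda,x>0$. Outside an event of probability at most $De^{-\lambda x}$,
\[
\sum_{i\le j}\Bigl(\E_{i-1}Y_i-Y_i-\frac\lambda2\,\E_{i-1}Y_i^2\Bigr)\le x\,\Id\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $H_j$. As $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and $\log A\le A-\Id$,
\[
\log\E_{j-1}e^{-\lambda Y_j}\le-\lambda\E_{j-1}Y_j+\frac{\lambda^2}2\E_{j-1}Y_j^2.
\]
Lieb's concavity theorem gives $\E\tr\exp(H+Y)\le\tr\exp(H+\log\E e^Y)$ for a fixed Hermitian $H$ and a random Hermitian $Y$, see \cite[Corollary~1.5]{Tr}. Since $\tr\exp$ is monotone, $\tr\exp(\lambda H_j)$ is a positive supermartingale starting at $D$. The maximal inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
Since $\theta<1$, we can choose $b>4+\theta b$. Put $a=(4+\theta b)^{-1}$, fix $\gamma\in(1/b,a)$ and set
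\[
\kappa=\gamma/a<1,\qquad \eps=\tfrac12(\gamma-1/b)>0.
\]
Define $M$ by $2M^3\eta=1-\kappa$. If $\delta_\theta$ is small enough, then $M\ge\max(b,10)$ and $b/M^2\le\eps/2$.

\step{Step 1: The barrier.}
Start from $A_0=b^{-1}\Id$ and define
\[
B_j=(A_{j-1}-\gamma S_j)^{-1},\qquad C_j=(M^{-1}\Id-B_j^{-1}-Z_j)_+,\qquad A_j=B_j^{-1}+Z_j+C_j,
\]
where $(\cdot)_+$ is the positive part. By induction and a), $A_j\ge M^{-1}\Id$ and $0<B_j\le2M\,\Id$. Note that $B_j$ only depends on $Z_1,\dots,Z_{j-1}$. Since $A_J\ge0$,
\begin{equation}\label{eq:barrier}
\sum_jZ_j\ge2\eps\,\Id-\sum_jC_j.
\end{equation}
It thus suffices to bound the corrections $C_j$.

Let $R_j=A_j^{-1}$. We have
\begin{equation}\label{eq:BR}
R_{j-1}=(B_j^{-1}+\gamma S_j)^{-1}\ge B_j-\gamma B_jS_jB_j.
\end{equation}
Moreover $(B_j^{-1}+Z_j)^{-1}=B_j-\Delta_j$, where
\[
\Delta_j=B_jZ_j^{1/2}\bigl(\Id+Z_j^{1/2}B_jZ_j^{1/2}\bigr)^{-1}Z_j^{1/2}B_j
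\]
satisfies $0\le\Delta_j\le B_j$ and $\Delta_j\le B_jZ_jB_j$. For $x>0$ we have $x^{-1}-\max(x,M^{-1})^{-1}\ge M^2(M^{-1}-x)_+$. Applying this to $B_j^{-1}+Z_j$ and using \eqref{eq:BR}, we get
\begin{equation}\label{eq:onestep}
R_j+M^2C_j\le B_j-\Delta_j\le R_{j-1}+\gamma B_jS_jB_j-\Delta_j.
\end{equation}

\step{Step 2: The drift.}
Suppose that $\|R_{j-1}\|_\ff\le b+2$. By \eqref{eq:BR} and a),
\[
\theta\|B_j\|_\ff+\eta\|B_j\|\le\theta b+2+4M^2\eta+2M\eta\le\theta b+3.
\]
The inequality $x^{-1}\ge2a-a^2x$ and c) then give
\[
\E_{j-1}\Delta_j\ge B_j\bigl((2a-a^2)S_j-a^2\E_{j-1}[Z_jB_jZ_j]\bigr)B_j\ge aB_jS_jB_j.
\]
Together with \eqref{eq:onestep}, this shows that
\begin{equation}\label{eq:drift}
\|R_{j-1}\|_\ff\le b+2\quad\Longrightarrow\quad R_j+M^2C_j\le R_{j-1}+\kappa\E_{j-1}\Delta_j-\Delta_j.
\end{equation}

\step{Step 3: The fluctuations.}
Let $W_j=\sum_{i\le j}(\kappa\E_{i-1}\Delta_i-\Delta_i)$. We apply Lemma~\ref{lem:freedman} with $Y_j=\Delta_j$, $\lambda=(1-\kappa)/M$ and $x=\eps M^2$. As $\Delta_j^2\le2M\Delta_j$, we obtain
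\begin{equation}\label{eq:W1}
W_J\le\eps M^2\,\Id,
\end{equation}
outside an event of probability at most $De^{-\eps(1-\kappa)M}$.

Next, let $P\in\ff$ and $Y_j=P\Delta_jP\le PB_jZ_jB_jP$. We apply b) to the projection onto the range of $B_jP$. It shows that $\|Y_j\|\le4M^2\eta$, except with conditional probability at most $\eta/J$. Since always $\|Y_j\|\le2M$,
\[
\E_{j-1}Y_j^2\le4M^2\eta\bigl(\E_{j-1}Y_j+J^{-1}\Id\bigr).
\]
Lemma~\ref{lem:freedman} with $\lambda=M$ and $x=1$ now gives
\begin{equation}\label{eq:W2}
PW_jP\le2\,\Id\qquad\text{for all }j\text{ and all }P\in\ff,
\end{equation}
outside an event of probability at most $\#\ff\,De^{-M}$.

\step{Step 4: Conclusion.}
Assume \eqref{eq:W1} and \eqref{eq:W2}. By induction on $j$, \eqref{eq:drift} gives
\[
R_j+M^2\sum_{i\le j}C_i\le b\,\Id+W_j\qquad\text{and}\qquad\|R_j\|_\ff\le b+2.
\]
Hence $\sum_jC_j\le(b/M^2+\eps)\Id$, and \eqref{eq:barrier} yields $\sum_jZ_j\ge\frac\eps2\Id$.
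\end{proof}

\section{Technical lemmas}\label{sec:tech}

Until Section~\ref{sec:time}, we fix $T>\pi$ and a compact interval $I_0\subset(0,T)$ of length $|I_0|>\pi$. For $p\in\cc^\infty=\cc^\infty([0,T];\R^2)$ we write
\[
e_k(t)=e\bigl(|k|^2t+k\cdot p(t)\bigr),\qquad X_pc=\sum_kc_ke_k.
\]
If $\phi\in\cc_c^\infty(0,T)$, integration by parts shows that $\int\phi\,e_k$ decays rapidly in $k$, uniformly for $p$ in bounded sets. Thus $X_pc$ is a distribution on $(0,T)$ for every $c\in\ell^2$. Moreover,
\begin{equation}\label{eq:weak}
X_{p_n}c_n\to X_pc\text{ as distributions, if }p_n\to p\text{ in }\cc^\infty\text{ and }c_n\to c\text{ weakly in }\ell^2.
\end{equation}
We set $\int_I|X_pc|^2=+\infty$ if $X_pc\notin L^2(I)$.

\subsection{Removing a finite-dimensional kernel}
Translation in time is not available, so the usual compactness-uniqueness argument \cite{BLR} does not apply. We modify the curve instead.

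\begin{lemma}\label{lem:kernel}
Let $p\in\cc^\infty$, let $I\subset(0,T)$ be an open interval and let $\kk\subset\ell^2(\Z^2)$ be a finite-dimensional subspace. Every neighborhood of $p$ contains a curve $\tilde p$, equal to $p$ outside $I$, such that $X_{\tilde p}c$ does not vanish identically on $I$ for any $c\in\kk\setminus\{0\}$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim\kk$. Take disjoint open intervals $I',I''\subset I$, an open interval $I^*\Subset I'$ and $c\in\kk\setminus\{0\}$. If $X_{p+y}c=0$ on $I^*$ for all small $y\in\R^2$, then $F_c$ vanishes on a non-empty open subset of $\R\times\T^2$. This is impossible, since Schr\"odinger waves on $\T^2$ are observable from every such set \cite{Ja}. So $X_{p+y}c\ne0$ on $I^*$ for some arbitrarily small $y$.

Replace $p$ by $p+\psi y$, where $\psi\in\cc_c^\infty(I')$ equals $1$ on $I^*$. The elements of $\kk$ whose trace now vanishes on $I'$ form a proper subspace. We apply the induction hypothesis to this subspace and to $I''$.
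\end{proof}

\subsection{Frequencies on a line}

\begin{lemma}\label{lem:line}
In this lemma, $c$ is any sequence in $\ell^2(\Z^2)$ whose support lies on a line.
\begin{enumerate}
\item[a)] For every interval $I\subset I_0$, $\int_I|X_pc|^2\lesssim|I|^{1/2}\|c\|^2$, uniformly for $p$ bounded in $\cc^3$.
\item[b)] Every non-empty open subset of $\cc^\infty$ contains a non-empty open set $\uu$ such that, for some $\lambda_0>0$, $\int_{I_0}|X_pc|^2\ge\lambda_0\|c\|^2$ for all $p\in\uu$.
\end{enumerate}
The constants do not depend on the line.
\end{lemma}

\begin{proof}
Let the line be $k_0+\Z m_0$ with $m_0$ primitive, and let $\omega=m_0/|m_0|$. We index its points by $\xi=k\cdot\omega$. These numbers form an arithmetic progression of step $|m_0|\ge1$. For a weight $\phi$, we have $\int\phi|X_pc|^2=\sum c_\xi\overline{c_{\xi'}}G(\xi,\xi')$ with
\[
G(\xi,\xi')=\int\phi(t)\,e\Bigl((\xi-\xi')\bigl((\xi+\xi')t+\omega\cdot p(t)\bigr)\Bigr)\d t.
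\]
If $\phi$ is a bump function adapted to an interval of length $h\le1$, two integrations by parts give
\begin{equation}\label{eq:ibp}
|G(\xi,\xi')|\lesssim h\bigl(1+h|\xi^2-\xi'^2|\bigr)^{-2}\qquad\text{when }|\xi+\xi'|\ge1+2\|p'\|_\infty.
\end{equation}

\step{a)} We may assume that $h=|I|$ is small and that all the $\xi$'s have the same sign. Then \eqref{eq:ibp} holds for all pairs, since the remaining ones satisfy $|\xi^2-\xi'^2|\lesssim1$. Also $|\xi^2-\xi'^2|\ge|\xi-\xi'|^2$. Schur's test gives the bound $h\sum_{j\in\Z}(1+hj^2)^{-2}\lesssim h^{1/2}$.

\step{b)} In the given open set, choose $p$ such that $p''$ and $p'''$ are linearly independent at the center of $I_0$. Let $I_1$ be a short open interval around this point. For each unit vector $\omega$, one of $|\omega\cdot p''|$ and $|\omega\cdot p'''|$ is bounded below on $I_1$, uniformly in $\omega$. Fix a non-zero $\phi\in\cc_c^\infty(I_1)$ with $0\le\phi\le1$. Van der Corput's lemma \cite[Chapter~VIII]{St} gives $|G(\xi,\xi')|\lesssim|\xi-\xi'|^{-1/3}$. Together with \eqref{eq:ibp},
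\[
|G(\xi,\xi')|\lesssim|\xi-\xi'|^{-1/3}(1+|\xi+\xi'|)^{-2}\qquad(\xi\ne\xi'),
\]
uniformly for curves close to $p$ on $I_1$.

By Schur's test, the off-diagonal entries with $\max(|\xi|,|\xi'|)>R$ form a matrix of norm $O(R^{-1/3})$. If $|m_0|>R$, this is true of all off-diagonal entries. So, for a large fixed $R$,
\begin{equation}\label{eq:lineweak}
\|c\|^2\lesssim\int_{I_1}|X_pc|^2+\sum_{|\xi|\le R}|c_\xi|^2,
\end{equation}
and the last term may be omitted when $|m_0|>R$.

The progression of the $\xi$'s only depends on $m_0$ and on $k_0\cdot m_0$ modulo $|m_0|^2$. It thus remains to treat finitely many lines. On each of them, the sequences with $X_pc=0$ on $I_1$ form a finite-dimensional space, by \eqref{eq:lineweak}. Let $\kk$ be the sum of these spaces. Apply Lemma~\ref{lem:kernel} on an interval $I\subset I_0\setminus I_1$ to get $\tilde p$ in the given open set.

If no neighborhood of $\tilde p$ were suitable, there would be $p_n\to\tilde p$ and unit vectors $c_n$, all on one of these lines, with $\int_{I_0}|X_{p_n}c_n|^2\to0$. A weak limit point $c$ is non-zero by \eqref{eq:lineweak}. By \eqref{eq:weak}, $X_{\tilde p}c=0$ on $I_1\cup I$. This contradicts the choice of $\tilde p$.
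\end{proof}

\subsection{Lattice points near circles}
We will use the classical estimate
\begin{equation}\label{eq:gauss}
\#\{k\in\Z^2:|k+a|^2\le x\}=\pi x+O(1+x^{1/3}),\qquad\text{uniformly in }a\in\R^2.
\end{equation}
It is obtained by mollifying the disc at scale $x^{-1/6}$ and applying Poisson summation. Only the modulus of the Fourier transform of the disc is used, whence the uniformity. We also need a standard bound for arcs.

\begin{lemma}\label{lem:arc}
Let $\rho,\ell\ge1$ and $\delta\ge\rho^{-1/3}$. A disc of radius $\ell$ contains $O\bigl(\ell\delta+(\rho\delta)^{1/2}\bigr)$ lattice points at distance at most $\delta$ from a given circle of radius $\rho$.
\end{lemma}

\begin{proof}
If $\delta\gtrsim1$, it is enough to compare areas. Otherwise, the points fall into four families. Up to exchanging the coordinates, each consists of points $(x,y)$ with $|y-g(x)|\lesssim\delta$, where $x$ lies in an interval of length $O(\ell)$ on which $|g''|\asymp1/\rho$. The second derivative test \cite[Theorem~2.2]{GK} gives
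\[
\Bigl|\sum_xe(hg(x))\Bigr|\lesssim\ell(h/\rho)^{1/2}+(\rho/h)^{1/2}\qquad(h\ge1).
\]
Using the Fej\'er kernel of order $H\asymp1/\delta$ as a majorant, we bound the number of points by a constant times
\[
\frac1H\sum_{|h|<H}\Bigl|\sum_xe(hg(x))\Bigr|\lesssim\ell\delta+\ell(\rho\delta)^{-1/2}+(\rho\delta)^{1/2}.
\]
Finally, $(\rho\delta)^{-1/2}\le\delta$.
\end{proof}

For $m\in\Z^2\setminus\{0\}$, let $m^*=m/\gcd(m_1,m_2)$ be the associated primitive vector.

\begin{lemma}\label{lem:primitive}
Let $N$ be large, $N/2\le|k|\le2N$ and $1\le H,K\le N^{1/20}$. Let $\mathcal M$ be the set of $m\in\Z^2$ such that
\[
N^{1/20}\le|m|\le4N,\qquad|m^*|\le N/K,\qquad\bigl|2k\cdot m-|m|^2\bigr|\le H|m|.
\]
Then $\sum_{m\in\mathcal M}|m|^{-1}\lesssim H(\log N)^2/K$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $|m^*|\le N^{2/5}$.} Consider a dyadic range $R\le|m|<2R$ with $R\ge N^{1/20}$. The direction $\omega=m/|m|$ satisfies $\bigl|2k\cdot\omega-|m|\bigr|\le H$. Hence $\omega$ lies in two arcs of length $O(R/N)$, and each direction carries $O(H)$ vectors $m$. Distinct directions are $N^{-4/5}$-separated, so there are $O(1+RN^{-1/5})$ of them. This range thus contributes $O(H(R^{-1}+N^{-1/5}))=O(H/K)$.

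\step{Case 2: $L\le|m^*|<2L$, with $N^{2/5}\le L\le N/K$.} Fix the integer $d\le4N/L$ such that $m=dm^*$. Then $m^*$ is within $4HL/N$ of the circle of center $k/d$ and radius $\rho=|k|/d\in[L/8,2N]$. By Lemma~\ref{lem:arc} with $\delta=4HL/N+\rho^{-1/3}$, the number of such $m^*$ is
\[
\lesssim HL^2/N+L^{2/3}+(HL)^{1/2}+N^{1/3}\lesssim HL/K.
\]
Each contributes at most $1/(dL)$. It remains to sum over $d$ and over dyadic $L$.
\end{proof}

\section{The Curved Ingham Inequality on $\T^2$}\label{sec:main}

The plan is to prove \eqref{eq:main} on each dyadic annulus of frequencies for a random curve, then to add up the annuli, and finally to treat the low frequencies with Lemma~\ref{lem:kernel}.

\subsection{A random curve}
Fix a non-empty open subset of $\cc^\infty$. Let $\uu$ and $\lambda_0$ be given by Lemma~\ref{lem:line}, and let $p_0\in\uu$.

For large $n$, cut $I_0$ into $J_n=n^{12}$ intervals of length $\tau_n$. Choose smooth functions $w_{n,j}$ and $\psi_{n,j}$, with values in $[0,1]$ and supported inside the $j$-th interval, such that:
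\begin{itemize}
\item[--] $w_{n,j}=1$ on this interval, except on two end intervals of length $\tau_n^3$;
\item[--] $\psi_{n,j}=1$ on the support of $w_{n,j}$;
\item[--] their derivatives of order $i$ are $O_i(\tau_n^{-3i})$.
\end{itemize}
Let $y_{n,j},v_{n,j}$ be independent random vectors with a common density $\nu\in\cc_c^\infty(\R^2)$. Set $r_n=e^{-\sqrt n}$ and
\[
p(t)=p_0(t)+\sum_{n\ge n_0}r_n\sum_{j=1}^{J_n}\psi_{n,j}(t)\,(y_{n,j}+tv_{n,j}).
\]
The series converges in $\cc^\infty$, uniformly in the random variables. We fix $n_0$ so large that $p$ always belongs to $\uu$. Each derivative of $p$ has a deterministic bound.

\begin{proposition}\label{prop:block}
There is a $\lambda_1>0$ such that, for large $n$, the following holds with probability at least $1-2^{-n}$. For every $c$ supported in $\{2^{n-1}\le|k|\le2^{n+1}\}$,
\[
\int_{I_0}|X_pc|^2\ge\lambda_1\|c\|^2.
\]
\end{proposition}

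Until the end of its proof, we fix a large $n$ and drop it from the notation. We put
\[
N=2^n,\qquad\Lambda=\{k\in\Z^2:N/2\le|k|\le2N\},\qquad K=\lfloor N^{1/200}\rfloor.
\]
We also freeze the random variables of all other levels. Our estimates are uniform in those variables and in $j$.

We write $A\lessapprox B$ if $A\le C_\eps N^\eps B$ for every $\eps>0$. Thus $1/\tau\lessapprox1$ and $1/r\lessapprox1$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. Sums of $N^{O(1)}$ negligible terms are negligible, and we omit them from estimates written with $\lessapprox$.

Let $Z_j$ be the matrix on $\ell^2(\Lambda)$ such that $\langle Z_jc,c\rangle=\int w_j|X_pc|^2$. These matrices are positive semi-definite and independent. In the next three subsections, we fix $j$ and drop it as well. On the support of $w$ we have $p(t)=q(t)+r(y+tv)$, with $q$ deterministic. We have $(Zc)_l=\sum_k\Phi(\zeta(k,l))c_k$, where
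\[
\zeta(k,l)=(|k|^2-|l|^2,\,k-l)\in\Z^3,\qquad\Phi(E,m)=\int w(t)\,e\bigl(Et+m\cdot p(t)\bigr)\d t.
\]

\subsection{An estimate for random oscillatory integrals}

\begin{lemma}\label{lem:osc}
Fix $\eps>0$. Let $\zeta=(E,m)$ and $\zeta'=(E',m')$ be points of $\Z^3$ of norm at most $N^3$.
\begin{enumerate}
\item[(i)] If $|E|\ge N^\eps(1+|m|)$, then $\Phi(\zeta)$ is negligible.
\item[(ii)] If $|\zeta|\ge N^\eps$, then $\E\Phi(\zeta)$ is negligible.
\item[(iii)] If $|\zeta-\zeta'|\ge N^\eps$, then $\E\Phi(\zeta)\overline{\Phi(\zeta')}$ is negligible.
\item[(iv)] $\sigma(\zeta):=\E|\Phi(\zeta)|^2\lessapprox(1+|\zeta|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeated integration by parts gives (i). Let $\hat\nu(\xi)=\E\,e(\xi\cdot y)$, which is a Schwartz function. Averaging $\Phi(\zeta)$ over $y$ produces the factor $\hat\nu(rm)$, which is negligible if $|m|\ge N^{\eps/4}$. For smaller $m$, (ii) follows from (i).

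Next, $\E\Phi(\zeta)\overline{\Phi(\zeta')}$ is equal to
\begin{multline}\label{eq:cov}
\hat\nu\bigl(r(m-m')\bigr)\iint w(t)w(t-s)\,\hat\nu\bigl(rt(m-m')+rsm'\bigr)\\
\times e\Bigl((E-E')t+E's+(m-m')\cdot q(t)+m'\cdot\bigl(q(t)-q(t-s)\bigr)\Bigr)\d t\d s.
\end{multline}
Up to a negligible error, we may assume that $|m-m'|\le N^{\eps/4}$ and restrict $s$ to $|sm'|\lesssim N^{\eps/4}$. Each $t$-derivative that does not fall on $e((E-E')t)$ then costs $O(N^{\eps/4})$. In (iii) we have $|E-E'|\ge N^\eps/2$, so we conclude by integrating by parts in $t$.

Finally, \eqref{eq:cov} gives $\sigma(\zeta)\lesssim\int_{|s|\le T}|\hat\nu(rsm)|\d s\lessapprox(1+|m|)^{-1}$. With (i), this implies (iv).
\end{proof}

By (iii) and Cauchy--Schwarz, the variables $\Phi(\zeta)$ are almost orthogonal. Precisely, if the $a_\zeta$ are deterministic vectors in the unit ball of a Hilbert space, then
\begin{equation}\label{eq:orth}
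\E\Bigl\|\sum_\zeta\Phi(\zeta)a_\zeta\Bigr\|^2\lessapprox\sum_\zeta\sigma(\zeta)\|a_\zeta\|^2.
\end{equation}
For $\pp\subset\Lambda^2$, let $Z_\pp$ be the matrix obtained from $Z$ by keeping only the entries with $(k,l)\in\pp$. Let $(\delta_l)$ be the canonical basis and let $c$ be a unit vector. Then
\begin{equation}\label{eq:azeta}
Z_\pp c=\sum_\zeta\Phi(\zeta)a_\zeta,\qquad a_\zeta=\sum_{(k,l)\in\pp,\ \zeta(k,l)=\zeta}c_k\,\delta_l.
\end{equation}
The $l$'s that appear in $a_\zeta$ are distinct, so that
\begin{equation}\label{eq:row}
\E\|Z_\pp c\|^2\lessapprox\sum_\zeta\sigma(\zeta)\|a_\zeta\|^2\le\Sigma(\pp):=\max_k\sum_{l:\,(k,l)\in\pp}\sigma(\zeta(k,l)).
\end{equation}

\subsection{Clusters, good pairs and bad pairs}
We use a decomposition into clusters, in the spirit of \cite{Co,BZh}. Join two distinct points $k,l\in\Lambda$ when $|\zeta(k,l)|\le N^{1/10}$. A \emph{cluster} is a connected component of this graph. A point is \emph{isolated} if it has no neighbor.

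If $k-m$ is a neighbor of $k$, then $|m|\le N^{1/10}$ and $|k\cdot m|\le N^{1/5}$. Two linearly independent such $m$'s would give $|k|\lesssim N^{3/10}$ by Cramer's rule. Therefore each cluster lies on a line. If $\omega$ is a unit vector along this line, then $|k\cdot\omega|\le N^{1/5}$ on a non-trivial cluster, so its diameter is at most $2N^{1/5}$.

We partition $\Lambda^2$ into the three sets
\begin{align*}
\pp_\cl&=\{(k,l):k\text{ and }l\text{ belong to the same cluster}\},\\
\pp_\good&=\{(k,l):k\ne l,\ l\text{ is isolated and }|(k-l)^*|>N/K\},\\
\pp_\bad&=\Lambda^2\setminus(\pp_\cl\cup\pp_\good),
\end{align*}
and we write $Z=Z_\cl+Z_\good+Z_\bad$ accordingly.

\begin{lemma}\label{lem:parts}\leavevmode
\begin{enumerate}
\item[(i)] $0\le Z_\cl\le C\tau^{1/2}\Id$, and $\E(Z-Z_\cl)$ is negligible.
\item[(ii)] $\E|\langle(Z-Z_\cl)c,c'\rangle|^2\lessapprox N^{-1/10}$ for all unit vectors $c,c'$.
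\item[(iii)] $\Sigma(\pp_\good)\lessapprox K$ and $\Sigma(\pp_\bad)\lessapprox1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Z_\cl$ is block diagonal, and its blocks are the Gram matrices of the clusters. So (i) follows from Lemma~\ref{lem:line}~a) and Lemma~\ref{lem:osc}~(ii).

By \eqref{eq:orth} and Lemma~\ref{lem:osc}~(iv), the expectation in (ii) is
\[
\lessapprox N^{-1/10}\sum_\zeta\Bigl(\sum_{\zeta(k,l)=\zeta}|c_k||c'_l|\Bigr)^2=N^{-1/10}\bigl\|F_{|c|}\overline{F_{|c'|}}\bigr\|_{L^2(\T^3)}^2.
\]
We conclude with Bourgain's estimate $\|F_c\|_{L^4(\T^3)}\lessapprox\|c\|$, valid for $c$ supported in $\{|k|\le2N\}$ \cite{Bo}.

For (iii), fix $k$ and write $m=k-l$. By Lemma~\ref{lem:osc}~(i), we need only consider the $l$'s such that
\begin{equation}\label{eq:shell}
\bigl||k|^2-|l|^2\bigr|=\bigl|2k\cdot m-|m|^2\bigr|\le2N^\eps|m|\le8N^{1+\eps}.
\end{equation}
There are $O(N^{1+\eps})$ of them, by \eqref{eq:gauss}. When $|m^*|>N/K$ we have $\sigma\lessapprox K/N$, whence the bound for good pairs.

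A bad pair has $|\zeta(k,l)|>N^{1/10}$, so \eqref{eq:shell} forces $|m|\ge N^{1/20}$. By Lemma~\ref{lem:primitive}, bad pairs with $|m^*|\le N/K$ contribute $\lessapprox1/K$. In the other bad pairs, $l$ is not isolated. The non-isolated points lie on the $O(N^{3/10})$ lines $2l\cdot m_1+|m_1|^2=E_1$, where $m_1\neq0$ and $|(E_1,m_1)|\le N^{1/10}$. Each line contains $O(N^{1/2+\eps})$ points that satisfy \eqref{eq:shell}. These pairs thus contribute $\lessapprox KN^{-1/5}\le1/K$.
\end{proof}

\subsection{The contribution of good pairs}
The first lemma provides the family $\ff$ required by Theorem~\ref{thm:rm}.

\begin{lemma}\label{lem:sparse}
There is a family $\ff$ of $O(N^4)$ coordinate projections, each onto a set of at most $K^8$ isolated points, such that for all $0\le B\le\Id$ and all unit vectors $c$,
\[
\E\langle BZ_\good c,Z_\good c\rangle\le\|B\|_\ff\,\E\|Z_\good c\|^2+O(K^{-1/2}).
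\]
\end{lemma}

\begin{proof}
Let $Q$ run over all integer translates of the cube $\{1,\dots,K^2\}^3$. Let $Z_Q$ be the part of $Z_\good$ in which $\zeta(k,l)\in Q$. Only $O(N^4)$ cubes are involved.

Fix $\zeta=(E,m)$ with $|m^*|>N/K$. The solutions $l$ of $2l\cdot m+|m|^2=E$ lie on a line, at mutual distances at least $|m^*|$. So at most $4K+1$ of them belong to $\Lambda$. It follows that $Z_Q=P_QZ_Q$, where $P_Q$ is a deterministic projection onto at most $K^6(4K+1)\le K^8$ isolated points. Let $\ff$ be the family of these projections. Then
\begin{equation}\label{eq:cube}
\langle BZ_Qc,Z_Qc\rangle\le\|B\|_\ff\|Z_Qc\|^2.
\end{equation}

Two points $\zeta,\zeta'$ belong together to $K^6\bigl(1+O(|\zeta-\zeta'|/K^2)\bigr)$ cubes. We expand as in \eqref{eq:azeta} and use Lemma~\ref{lem:osc}~(iii), \eqref{eq:row} and Lemma~\ref{lem:parts}~(iii). This gives
\[
\Bigl|\E\langle BZ_\good c,Z_\good c\rangle-K^{-6}\sum_Q\E\langle BZ_Qc,Z_Qc\rangle\Bigr|\lessapprox K^{-2}\sum_\zeta\sigma(\zeta)\|a_\zeta\|^2\lessapprox\frac1K.
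\]
We apply this to $B$ and to $\Id$, and we conclude with \eqref{eq:cube}.
\end{proof}

The second lemma is where the constant $\pi$ appears. Let $\pp_\far=\{(k,l)\in\Lambda^2:|k-l|>N/K\}$ and let $Z_\far$ be the corresponding matrix. Note that $\pp_\good\subset\pp_\far\subset\pp_\good\cup\pp_\bad$.

\begin{lemma}\label{lem:pi}
For every unit vector $c$, $\E\|Z_\far c\|^2\le\pi\,\E\langle Zc,c\rangle+O(K^{-1/2})$.
\end{lemma}

\begin{proof}
Enlarging the range of $l$, we get $\|Z_\far c\|^2\le\sum_{k,k'}c_k\overline{c_{k'}}\,G(k,k')$, where
\[
G(k,k')=\sum_{l\in\Omega}\Phi(\zeta(k,l))\overline{\Phi(\zeta(k',l))},\qquad\Omega=\{|l|\le3N:\ |l-k|,|l-k'|>N/K\}.
\]
We compare $G$ with $G_0(k,k')=\pi\int w^2e_k\overline{e_{k'}}$. The quadratic form of $G_0$ is $\pi\int w^2|X_pc|^2\le\pi\langle Zc,c\rangle$.

Let $\eps$ be small. Since $\zeta(k,l)-\zeta(k',l)=\zeta(k,k')$, Lemma~\ref{lem:osc} (which also holds for the weight $w^2$) shows that $\E G(k,k')$ and $\E G_0(k,k')$ are negligible if $|\zeta(k,k')|\ge N^\eps$. This leaves $O(N^{2\eps})$ entries in each row and column. By Schur's test, it suffices to prove that
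\begin{equation}\label{eq:entry}
|\E G(k,k')-\E G_0(k,k')|\lessapprox1/K\qquad\text{when }|k-k'|\le N^\eps.
\end{equation}

\step{Step 1: Localization.}
Write $(E',m')=\zeta(k',l)$ and $s_0=N^{-3/4}$. Let $\vartheta\in\cc_c^\infty(\R)$ equal $1$ on $[-1,1]$. For $l\in\Omega$ we have $s_0|m'|\ge N^{1/4}/K$. Hence inserting $\vartheta(s/s_0)$ in \eqref{eq:cov} causes a negligible error. Up to such an error,
\[
\E G(k,k')=\E\int w(t)\,e_k(t)\overline{e_{k'}(t)}\sum_{l\in\Omega}\Psi_l(t)\d t,
\]
where
\[
\Psi_l(t)=\int\vartheta(s/s_0)\,w(t-s)\,e\Bigl(E's+m'\cdot\bigl(p(t)-p(t-s)\bigr)\Bigr)\d s.
\]
The rest of the argument is deterministic.

\step{Step 2: Linearization.}
Let $a=p'(t)/2$, so that $E'+m'\cdot p'(t)=|k'+a|^2-|l+a|^2$. In $\Psi_l(t)$, replace $w(t-s)$ by $w(t)$ and $p(t)-p(t-s)$ by $sp'(t)$. We obtain $w(t)\Psi_l^0$, where
\[
\Psi_l^0=s_0\,\hat\vartheta\Bigl(s_0\bigl(|l+a|^2-|k'+a|^2\bigr)\Bigr),\qquad\hat\vartheta(x)=\int\vartheta(s)e(-sx)\d s.
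\]
If $|E'|\ge CN$ with $C$ large, both $\Psi_l$ and $\Psi_l^0$ are negligible, by integration by parts. There remain $O(N)$ values of $l$, and for each the error is $O(s_0^2\|w'\|_\infty+Ns_0^3)=O(N^{-5/4})$. The total error is thus $O(N^{-1/4})$.

\step{Step 3: Counting.}
By \eqref{eq:gauss} and partial summation,
\[
\sum_{l\in\Z^2}\Psi_l^0=\pi\int\hat\vartheta+O(s_0N^{2/3})=\pi+O(N^{-1/12}).
\]
Among the $l\notin\Omega$, only those with $|l-k'|\le2N/K$ that lie within $N^{\eps-1/4}$ of the circle of center $-a$ through $k'$ give a non-negligible contribution. By Lemma~\ref{lem:arc}, there are $O(N^{3/4+\eps}/K)$ of them, and each contributes $O(s_0)$. Hence $|\sum_{l\in\Omega}\Psi_l(t)-\pi w(t)|\lessapprox1/K$, which proves \eqref{eq:entry}.
\end{proof}

\subsection{Proof of the curved Ingham inequality}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Fix $\eps_0>0$ and $\theta$ such that $(1+\eps_0)^2\pi/|I_0|<\theta<1$. Put
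\[
Z_j'=Z_j+\tau^2\Id,\qquad S_j=\E Z_j',\qquad S=\sum_jS_j.
\]

\step{Step 1: The mean.}
By Lemma~\ref{lem:parts}~(i), $S$ differs negligibly from the block diagonal matrix $J\tau^2\Id+\sum_j\E Z_{j,\cl}$. If $c$ is a unit vector supported on a cluster, Lemma~\ref{lem:line} gives
\[
\sum_j\int w_j|X_pc|^2\ge\lambda_0-CJ\tau^{3/2}.
\]
As $J\tau=|I_0|$, it follows that $S\ge\frac{\lambda_0}2\Id$ for large $n$.

The block of an isolated point is the number $T_n=J\tau^2+\sum_j\int w_j$, which tends to $|I_0|$. The family $\ff$ of Lemma~\ref{lem:sparse} does not depend on $j$, and $(S-T_n\Id)P$ is negligible for $P\in\ff$. The function $(x^{-1/2}-T_n^{-1/2})/(x-T_n)$ is bounded for $x\ge\lambda_0/2$, so $(S^{-1/2}-T_n^{-1/2}\Id)P$ is negligible too. Therefore
\begin{equation}\label{eq:normalize}
\|S^{-1/2}BS^{-1/2}\|_\ff\le T_n^{-1}\|B\|_\ff+\tau\|B\|.
\end{equation}

\step{Step 2: The second moment.}
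Let $c$ be a unit vector. The matrices $Z_\bad$ and $Z_\far-Z_\good$ only involve bad pairs. By \eqref{eq:row} and Lemma~\ref{lem:parts}~(iii), they map $c$ to vectors whose mean square norm is $O(K^{-1/2})$. Lemma~\ref{lem:pi} thus gives
\[
\E\|Z_\good c\|^2\le(1+\eps_0)\pi\langle S_jc,c\rangle+O(K^{-1/2}).
\]
By Lemma~\ref{lem:parts}~(i), $(Z_\cl+\tau^2\Id)^2\le C\tau^{1/2}(Z_\cl+\tau^2\Id)$. Moreover, $K^{-1/2}\le\tau^{5/2}\le\tau^{1/2}\langle S_jc,c\rangle$ for large $n$. We now write $Z_j'=Z_\good+(Z_\cl+\tau^2\Id)+Z_\bad$ and use Lemma~\ref{lem:sparse}, together with $\|x+y\|^2\le(1+\eps_0)\|x\|^2+C\|y\|^2$. For every $B\ge0$, we obtain
\begin{equation}\label{eq:second}
\E[Z_j'BZ_j']\le\bigl((1+\eps_0)^2\pi\|B\|_\ff+C\tau^{1/2}\|B\|\bigr)S_j.
\end{equation}

\step{Step 3: Conclusion.}
We apply Theorem~\ref{thm:rm} to the matrices $S^{-1/2}Z_j'S^{-1/2}$, with $\varrho=K^8$ and $\eta=C'\tau^{1/2}$ for a large constant $C'$. Hypothesis a) follows from Lemma~\ref{lem:parts}~(i). Hypothesis c) follows from \eqref{eq:normalize} and \eqref{eq:second}.

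To check b), let $\Pi'$ be the projection onto the range of $S^{-1/2}\Pi$. Then
\[
\|\Pi S^{-1/2}Z_j'S^{-1/2}\Pi\|\lesssim\tau^{1/2}+\|\Pi'(Z_j-Z_{j,\cl})\Pi'\|_{\mathrm{HS}}.
\]
By Lemma~\ref{lem:parts}~(ii), the mean square of this Hilbert--Schmidt norm is $\lessapprox K^{16}N^{-1/10}\le N^{-1/50}$. The probability that it exceeds $\tau^{1/2}$ is thus smaller than $\eta/J$ for large $n$.

Since $\eta^{-1/3}\asymp n^2$, the probability of the exceptional event in Theorem~\ref{thm:rm} is at most $N^{O(1)}e^{-n^2/C}\le2^{-n}$. Outside this event,
\[
\int_{I_0}|X_pc|^2\ge\sum_j\langle Z_jc,c\rangle\ge\bigl(\tfrac12\delta_\theta\lambda_0-J\tau^2\bigr)\|c\|^2,
\]
and $J\tau^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
By the Borel--Cantelli lemma, there are $p\in\uu$ and $n_1$ such that the inequality of Proposition~\ref{prop:block} holds for all $n\ge n_1$. Choose $T'<T$ with $I_0\subset(0,T')$, and $\chi\in\cc_c^\infty(0,T')$ with $0\le\chi\le1$ and $\chi=1$ on $I_0$. Choose a real $\beta\in\cc_c^\infty(\frac14,4)$ such that $\sum_{n\in\Z}\beta(4^{-n}x)^2=1$ for $x>0$. Let $\beta_n$ be the Fourier multiplier in $t$ with symbol $\beta(4^{-n}\xi)$, and let $c^{(n)}_k=\beta(4^{-n}|k|^2)c_k$.

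\step{Step 1: Separating the annuli.}
We claim that, for every $c\in\ell^2(\Z^2)$,
\begin{equation}\label{eq:comm}
\bigl\|\beta_n(\chi X_pc)-\chi X_pc^{(n)}\bigr\|_{L^2(\R)}\lesssim2^{-n/2}\|c\|.
\end{equation}
Put $N=2^n$. The Fourier transform of the function on the left is $\sum_kc_kh_k$, where
\[
h_k(\xi)=\bigl(\beta(\xi/N^2)-\beta(|k|^2/N^2)\bigr)\widehat{\chi e_k}(\xi).
\]
Plancherel's theorem, applied to the derivatives of $\chi\,e(k\cdot p)$, gives $\|(\xi-|k|^2)^i\widehat{\chi e_k}\|_2\lesssim_i(1+|k|)^i$ for all integers $i\ge0$.

If $|k|>4N$, then $h_k$ is supported in $\xi\le|k|^2/4$, so $\|h_k\|_2\lesssim|k|^{-3}$. These terms contribute $O(\|c\|/N)$. For $|k|\le4N$, let $\mu_k(\xi)=1+\bigl|\xi-|k|^2\bigr|/N$. As $\beta$ is Lipschitz, $\|\mu_kh_k\|_2\lesssim1/N$. By \eqref{eq:gauss}, $\sum_{|k|\le4N}\mu_k(\xi)^{-2}\lesssim N$ for every $\xi$. Cauchy--Schwarz then gives
\[
\Bigl\|\sum_{|k|\le4N}c_kh_k\Bigr\|_2^2\lesssim N\sum_{|k|\le 4N}|c_k|^2\|\mu_kh_k\|_2^2\lesssim\frac{\|c\|^2}N,
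\]
which proves \eqref{eq:comm}. Summing over $n$, we get
\[
\lambda_1\sum_{n\ge n_1}\|c^{(n)}\|^2\le\sum_{n\ge n_1}\|\chi X_pc^{(n)}\|_2^2\le2\|\chi X_pc\|_2^2+C2^{-n_1}\|c\|^2.
\]
After increasing $n_1$, the last term can be absorbed, and
\begin{equation}\label{eq:weakobs}
\|c\|^2\lesssim\int_0^{T'}|X_pc|^2+\sum_{|k|\le2^{n_1}}|c_k|^2.
\end{equation}

\step{Step 2: Low frequencies.}
By \eqref{eq:weakobs}, the space $\kk$ of all $c$ with $X_pc=0$ on $(0,T')$ is finite-dimensional. Apply Lemma~\ref{lem:kernel} with $I=(T',T)$ to get $\tilde p\in\uu$. If \eqref{eq:main} failed for $\tilde p$, there would be unit vectors whose traces along $\tilde p$ tend to $0$ in $L^2(0,T)$. A weak limit point $c$ is non-zero by \eqref{eq:weakobs}, and $X_{\tilde p}c=0$ on $(0,T)$ by \eqref{eq:weak}. Then $c\in\kk$, which contradicts the choice of $\tilde p$. As $\uu$ lies in an arbitrary open subset of $\cc^\infty$, the proof is complete.
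\end{proof}

\subsection{The minimal time and exact controllability}\label{sec:time}
The necessity of $T\ge\pi$ comes from a dimension count, as in Landau's density theorem \cite{La}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $p$ be H\"older continuous with exponent $\alpha\in(\frac12,1]$, and extend it to $\R$ by constants. Choose $L>T$ and $\eps>0$ with $(1+2\eps)L<\pi$. Let $\chi$ be smooth, equal to $1$ on $[0,T]$ and supported inside an interval of length $L$.

For $|k|\le N$ we can write $\chi(t)e_k(t)=e(j_kt/L)a_k(t)$ with $j_k=\lfloor L|k|^2\rfloor$. The $L$-periodic extension of $a_k$ has $\alpha$-H\"older norm $O(N)$. By Jackson's theorem, it is uniformly within $O(N^{1-2\alpha})$ of a trigonometric polynomial with frequencies in $L^{-1}\Z\cap[-\eps N^2,\eps N^2]$. Thus each $e_k$ is at distance $O(N^{1-2\alpha})$ from one and the same subspace $\mathcal V\subset L^2(0,T)$, of dimension at most $(1+2\eps)LN^2+1$.

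By \eqref{eq:gauss}, the sequences $c$ supported in $\{|k|\le N\}$ such that $X_pc\perp\mathcal V$ form a space of dimension $D\gtrsim N^2$. If \eqref{eq:main} holds, we sum it over an orthonormal basis of this space. Bounding the result by a Hilbert--Schmidt norm, we get
\[
\tilde CD\le\sum_{|k|\le N}\operatorname{dist}(e_k,\mathcal V)^2\lesssim N^{4-4\alpha}.
\]
This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
By Duhamel's formula,
\[
e(-|k|^2T)\,\hat u(T,k)-\hat u_0(k)=-i\int_0^Tg\,\overline{e_k}\d t.
\]
So controllability means that every $d\in\ell^2(\Z^2)$ is of the form $d_k=\int_0^Tg\,\overline{e_k}$ with $g\in L^2(0,T)$. If \eqref{eq:main} holds, the linear form $X_pc\mapsto\langle c,d\rangle$ is bounded on the span of the $e_k$, and the Riesz representation theorem provides $g$. Conversely, if every $d$ has this form, then $|\langle c,d\rangle|\le C_d\|X_pc\|_2$ for finitely supported $c$. The uniform boundedness principle then gives \eqref{eq:main}. The corollary thus follows from Theorem~\ref{thm:main}.
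\end{proof}

\section{Schr\"odinger equations on the circle with bounded potentials}\label{sec:pot}

We first find a wave on the real line that vanishes along a curve, using a P\"oschl--Teller potential. We then modify the potential away from the curve to make the wave periodic.

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
\textbf{Step 1: A wave on the line.} Let
\[
V_0(x)=\frac{25}{16}-\frac{45}{16\cosh^2x},\qquad y=\sinh x.
\]
For $\phi=(\cosh x)^{-5/4}P(y)$, a direct computation gives
\[
-\phi''+V_0\phi=(\cosh x)^{-5/4}\Bigl(-(1+y^2)P''(y)+\tfrac32yP'(y)\Bigr).
\]
The polynomials $1$, $y^2-2$ and $y$ therefore yield solutions $\phi_1,\phi_2,\phi_3$ of $-\phi_j''+V_0\phi_j=E_j\phi_j$, with $(E_1,E_2,E_3)=(0,1,\frac32)$. Hence
\[
u(t,x)=2\phi_1(x)-e^{it}\phi_2(x)+\sqrt2\,e^{3it/2}\phi_3(x)
\]
solves $i\partial_tu=(\partial_x^2-V_0)u$. Put $z=e^{it/2}$. When $y=\sqrt2(z+z^{-1})$, we have
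\[
2-(y^2-2)z^2+\sqrt2\,yz^3=2-2(z^4+z^2+1)+2(z^4+z^2)=0.
\]
So $u$ vanishes along $p(t)=\operatorname{arsinh}\bigl(2\sqrt2\cos(t/2)\bigr)$. This function takes its values in $(-2,2)$, and $p'(0)=0\ne p''(0)$.

\step{Step 2: Periodization.}
We use a classical argument on control systems in Lie groups \cite{JS}. Let
\[
\mathsf e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\mathsf f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\mathsf h=[\mathsf e,\mathsf f].
\]
On an interval of length $x$ where the potential is a constant $b<0$, the transfer matrices at the three energies form the element $\exp(xA_b)$ of $G=\mathrm{SL}_2(\R)^3$, where $A_b=(\mathsf e+(b-E_j)\mathsf f)_{j=1,2,3}$. Let $\mathcal S$ be the semigroup generated by these elements, for $x>0$ and $b<0$. We claim that $\mathcal S=G$.

The Lie algebra generated by the $A_b$ contains $(\mathsf f)_j$ and $(\mathsf e-E_j\mathsf f)_j$. Taking brackets, we find in turn $(\mathsf h)_j$, $(\mathsf e)_j$, $(E_j\mathsf f)_j$, $(E_j\mathsf h)_j$ and $(E_j^2\mathsf f)_j$. As the $E_j$ are distinct, it contains $\mathsf f$ in each factor separately, so it is the Lie algebra of $G$. By the accessibility theorem \cite{JS}, this implies that $\mathcal S$ contains a non-empty open set $O$.

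Since $b-E_j<0$, each one-parameter group $\exp(\R A_b)$ is relatively compact. Hence $\overline{\mathcal S}$ contains the inverses of the generators. It is thus a subgroup with non-empty interior of the connected group $G$, and $\overline{\mathcal S}=G$. For every $g\in G$, the open set $gO^{-1}$ then meets $\mathcal S$, so $g\in\mathcal SO\subset\mathcal S$. This proves the claim.

Now $\mathrm{SL}_2(\R)$ acts transitively on $\R^2\setminus\{0\}$. There is therefore a real step potential, on some interval $[2,\ell-2]$, that carries $(\phi_j,\phi_j')(2)$ to $(\phi_j,\phi_j')(-2)$ for $j=1,2,3$. Together with $V_0$ on $[-2,2]$, it defines a bounded $\ell$-periodic potential $V_1$. The restrictions of the $\phi_j$ to $[-2,2]$ extend to $\ell$-periodic eigenfunctions of $-\partial_x^2+V_1$.

\step{Step 3: Conclusion.}
Define $u$ as in Step 1 with these periodic eigenfunctions. The solution $u(\ell^2t,\ell x)$, the potential $V(x)=-\ell^2V_1(\ell x)$ and the curve $\ell^{-1}p(\ell^2t)$ have the required properties on $\T$. Finally, choose $T_0>0$ such that the second derivative of this curve does not vanish on $[0,T_0]$. Continuing the curve beyond $T_0$ with constant second derivative, we obtain one that satisfies $(\mathrm H_2)$.
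\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} Z.~D. Bai and Y.~Q. Yin, \emph{Limit of the smallest eigenvalue of a large dimensional sample covariance matrix}, Ann. Probab. 21 (1993), 1275--1294.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations.~I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BR} J.~Bourgain and Z.~Rudnick, \emph{Restriction of toral eigenfunctions to hypersurfaces and nodal sets}, Geom. Funct. Anal. 22 (2012), 878--937.

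\bibitem{BvH} T.~Brailovskaya and R.~van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024), 1734--1838.

\bibitem{BZh} N.~Burq and H.~Zhu, \emph{Observability of Schr\"odinger propagators on tori in rough settings}, arXiv:2509.23965.

\bibitem{BZw} N.~Burq and M.~Zworski, \emph{Rough controls for Schr\"odinger operators on 2-tori}, Ann. H. Lebesgue 2 (2019), 331--347.

\bibitem{Ca} C.~Castro, \emph{Exact controllability of the 1-d wave equation from a moving interior point}, ESAIM Control Optim. Calc. Var. 19 (2013), 301--316.

\bibitem{Co} B.~Connes, \emph{Sur les coefficients des s\'eries trigonom\'etriques convergentes sph\'eriquement}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 159--161.

\bibitem{GK} S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{HJWW} B.~H. Haak, Ph.~Jaming, M.~Wang and Y.~Wang, \emph{Curved Ingham inequalities for dispersive trigonometric sums}, arXiv:2603.15193.

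\bibitem{Ha} A.~Haraux, \emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. 68 (1989), 457--465.

\bibitem{In} A.~E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.

\bibitem{Ja} S.~Jaffard, \emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. 47 (1990), 423--429.

\bibitem{JK} Ph.~Jaming and V.~Komornik, \emph{Moving and oblique observations of beams and plates}, arXiv:1903.07804.

\bibitem{JS} V.~Jurdjevic and H.~J. Sussmann, \emph{Control systems on Lie groups}, J. Differential Equations 12 (1972), 313--329.

\bibitem{Kh} A.~Y. Khapalov, \emph{Mobile point sensors and actuators in the controllability theory of partial differential equations}, Springer, 2017.

\bibitem{La} H.~J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

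\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for distributions with $2+\eps$ moments}, Ann. Probab. 41 (2013), 3081--3111.

\bibitem{St} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Tr} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. 16 (2011), 262--270.

\bibitem{Tr2} J.~A. Tropp, \emph{Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix}, arXiv:2501.16578.

\bibitem{WW} Y.~Wang and M.~Wang, \emph{Observability of dispersive equations from line segments on the torus}, arXiv:2205.04654.

\bibitem{Ya} P.~Yaskov, \emph{Lower bounds on the smallest eigenvalue of a sample covariance matrix}, arXiv:1409.6188.

\bibitem{Yo} P.~Youssef, \emph{Estimating the covariance of random matrices}, Electron. J. Probab. 18 (2013).

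\end{thebibliography}

\end{document}
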